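\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\def\bC{\mathbb C}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fd{\mathfrak d}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fs{\mathfrak s}
\def\fU{\mathfrak U}
\def\fgl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\pa{\partial}
\def\eps{\varepsilon}
\def\ot{\otimes}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}

\title{Annihilators of tensor field modules}
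\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the annihilators of tensor field modules in the enveloping algebra
of the Lie algebra $W_n$ of polynomial vector fields.
Generators of these ideals were known for $n=1$; we find them for all $n\ge2$.
Our first main result is that the common annihilator of the tensor field modules
is generated by two quadratic elements and one cubic element,
and that it is not generated in degree two.
The second describes the quotient by this ideal in terms of the de~Rham differential.
The third gives finitely many explicit generators for the annihilator
of each irreducible tensor field module.
In particular, the annihilators of tensor densities are generated in degree two.
\end{abstract}

\maketitle

\section{Introduction}

The Lie algebra $W_n$ of polynomial vector fields on $\bC^n$ acts on tensor fields
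by Lie derivatives. The \textit{annihilator} of a module of tensor fields
is the ideal of the enveloping algebra $\fU(W_n)$ which consists of all
relations among these Lie derivatives.
The annihilators of the irreducible tensor field modules are the most basic
primitive ideals of $\fU(W_n)$, and one would like to have generators for them.

On the line this problem was solved by Conley and Martin \cite{CM07}.
The common annihilator of all tensor density modules is generated by
one quadratic element, and so is the annihilator of the functions.
For densities of degree other than $0$ and $1$, a quadratic and a cubic generator are needed.
Sierra and Walton \cite{SW16} treated the positive part of $W_1$,
and Pham and Timmins \cite{PT25} extended the description of the common annihilator
to modules involving higher jets.
Conley and Goode \cite{CG24} gave a new proof of the results of \cite{CM07}
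and suggested the tensor field modules in higher dimensions as a further case to be treated.
For $n\ge2$ some relations are known, notably the quadratic
\textit{differentiators} of Billig and Futorny \cite{BF16},
but to our knowledge no generating set has been found.

Our first main result determines the common annihilator of all tensor field modules for $n\ge2$.
This ideal is the kernel of the Shen--Larsson homomorphism \cite{Sh86,La92}
from $\fU(W_n)$ to the tensor product of the Weyl algebra with $\fU(\fgl_n)$.
In contrast with the case $n=1$, differentiators of degree two do not generate it.
One must add a cubic element, built from the square of the area of a triangle.

Our second main result determines the image of the same homomorphism.
Lie derivatives of differential forms commute with the de~Rham differential,
and we prove that this is the only constraint.

Our third main result gives generators for the annihilators of the individual modules.
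Here too there is a difference from the line:
for $n\ge2$ the annihilator of every tensor density module is generated in degree two.

The proofs in \cite{CG24} rest on explicit monomial complements to the annihilators.
We proceed differently. A tensor of degree $k$ in $W_n$ is a tuple of polynomials
in $k$ points of $\bC^n$, and the symbols of the relations are governed
by an ideal supported on the diagonal.
We find generators of this ideal using the Coxeter complex of the symmetric group.
For $n=1$ this step is a special case of a theorem of Postnikov, Shapiro, and Shapiro \cite{PSS99}.

Three further ingredients are borrowed.
Liu, Lu, and Zhao \cite{LLZ18} showed that certain quadratic elements of $\fU(\fgl_n)$,
multiplied by arbitrary differential operators, lie in the image of the Shen--Larsson homomorphism.
We use a step operator of $W_1$, as in \cite{CG24}, to pass between differentiators.
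Finally, we separate modules by means of the full center of the enveloping algebra
of the projective subalgebra, rather than its Casimir element alone,
as is done for contact symbol modules in \cite{CO12}.

Section~\ref{Results} contains the definitions and the statements of the theorems.
Section~\ref{SL} collects the basic properties of the Shen--Larsson homomorphism,
and Section~\ref{Symbols} computes the kernel of its symbol.
The first theorem is proven in Section~\ref{Kernel}.
Section~\ref{Forms} treats differential forms and proves the second theorem,
and Section~\ref{Other} completes the proof of the third.

\section{Main results} \label{Results}

We work over $\bC$ and fix $n\ge2$. Ideals are two-sided, and
$\la\,\cdot\,\ra$ denotes the ideal generated by a set.

\subsection{Definitions}

Put $\cO:=\bC[x_1,\ldots,x_n]$, $W:=W_n=\bigoplus_i\cO\pa_i$, and $\fU:=\fU(W)$.
Let $\cD$ be the Weyl algebra of polynomial differential operators on $\cO$.
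The linear vector fields form a copy of $\fgl_n$.
We write $E_{ai}$ for the matrix unit corresponding to $x_a\pa_i$, and $I:=\sum_aE_{aa}$.
The standard module of $\fgl_n$ is $L:=\Span\{x_a\}$, and its dual is $L^*=\Span\{\pa_i\}$.
We abbreviate $\Lambda^kL$ to $\Lambda^k$, where $0\le k\le n$,
and we denote Schur functors by $S^\mu$.

\medbreak\noindent{\bf Definition.}
\begin{enumerate}
\item[(i)] The \textit{Shen--Larsson homomorphism} is
\[
\phi:\fU\to\cA:=\cD\ot\fU(\fgl_n),\qquad
\phi(f\pa_i):=f\pa_i+\textstyle\sum_a\pa_a(f)E_{ai}.
\]
\item[(ii)] For a $\fgl_n$-module $V$, the \textit{tensor field module} $T(V)$
is the $\cA$-module $\cO\ot V$, regarded as a $W$-module via $\phi$.
\item[(iii)] The module of \textit{tensor densities} $\cF_\lambda$ is $T(\bC)$,
where $E_{ai}$ acts on $\bC$ by $\lambda\delta_{ai}$.
The modules of \textit{differential forms} are $\Omega^k:=T(\Lambda^k)$
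and $\Omega:=\bigoplus_k\Omega^k$. Thus $\cF_0=\Omega^0$ and $\cF_1=\Omega^n$.
\item[(iv)] The \textit{projective subalgebra} $\fs\cong\fsl_{n+1}$ of $W$
is spanned by the vector fields $\pa_i$, $x_a\pa_i$, and $x_a\sum_bx_b\pa_b$.
\end{enumerate}
\medbreak

Since $\cD$ acts faithfully on $\cO$, we have
\begin{equation} \label{pullback}
\Ann T(V)=\phi^{-1}(\cD\ot\Ann V).
\end{equation}
The finite dimensional irreducible modules of $\fgl_n$ have no common annihilator,
so the common annihilator of the corresponding modules $T(V)$ is $\ker\phi$.

To write down elements of $\fU$, let $R_k$ be the ring of polynomials in $k$ points
$u^1,\ldots,u^k$ of $\bC^n$. The coordinates of $u^r$ are $u^r_a$, and $u^{rs}:=u^r-u^s$.
We identify $W^{\ot k}$ with $R_k\ot(L^*)^{\ot k}$,
and we write $[G]$ for the image of $G\in W^{\ot k}$ under multiplication in $\fU$.
For $F\in R_k$, put
\[
[F]_{i_1\cdots i_k}:=[F\,\pa_{i_1}\ot\cdots\ot\pa_{i_k}].
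\]
For example, $[u^{12}_a]_{ij}=(x_a\pa_i)(\pa_j)-(\pa_i)(x_a\pa_j)$.

\subsection{The common annihilator}

Let $\Delta:=u^{12}_1u^{13}_2-u^{12}_2u^{13}_1$, and define
\[
\kappa_3:=[(u^{12}_1)^3]_{12},\qquad
\kappa_4:=[(u^{12}_1)^4]_{11},\qquad
\theta:=[\Delta^2]_{111}.
\]

\begin{mainthm} \label{A}
The kernel of $\phi$ is $\la\kappa_3,\kappa_4,\theta\ra$.
It is not generated by elements of degree at most two.
\end{mainthm}

\subsection{The image}

The algebra $\cA$ acts on $\Omega$. Let $d$ be the de~Rham differential.

\begin{mainthm} \label{B}
The image of $\phi$ consists of exactly those elements of $\cA$
whose action on $\Omega$ commutes with $d$.
\end{mainthm}

\subsection{The individual annihilators}

We need the following further elements of $\fU$:
\begin{align*}
\xi&:=[(u^{12}_1)^2]_{11}, &
\zeta&:=[(u^1_1+u^2_1)(u^{12}_1)^2]_{11},\\
\tau&:=\textstyle\sum_a[(u^{12}_1)^2u^{31}_a]_{11a}, &
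\mu_k&:=[(u^{12}_1)^2u^{31}_1\cdots u^{k1}_1]_{2\cdots2}\quad(k\ge2),\\
\nu_1&:=\textstyle\sum_a[u^{21}_a]_{1a}, &
\nu_2&:=\textstyle\sum_{a,b}[u^{21}_au^{31}_b]_{1ab}.
\end{align*}
Let $Z_2,\ldots,Z_{n+1}$ be generators of the center of $\fU(\fs)$.
If $V$ is finite dimensional and irreducible, the center acts on $T(V)$
by a character $\chi_V$; see Lemma~\ref{IC}.

\begin{mainthm} \label{C}
\begin{enumerate}
\item[(i)] For $\lambda\ne0,1$,
\[
\Ann\cF_\lambda=\bigl\la\,\kappa_3,\ \ \xi+2\lambda(\lambda-1),\ \ \nu_1-(1+(n-1)\lambda)\pa_1\,\bigr\ra.
\]
\item[(ii)] Let $V$ be a finite dimensional irreducible $\fgl_n$-module of dimension greater than one,
not isomorphic to any $\Lambda^k$. Let $(\gamma_1,\ldots,\gamma_n)$ be its highest weight,
and put $|\gamma|:=\sum_a\gamma_a$ and $N:=\gamma_1-\gamma_n$. Then
\[
\Ann T(V)=\bigl\la\,\kappa_3,\ \kappa_4,\ \theta,\ \mu_{N+1},\ \tau-|\gamma|\xi,\ \
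Z_j-\chi_V(Z_j)\ (2\le j\le n+1)\,\bigr\ra.
\]
\item[(iii)] $\Ann\Omega=\la\zeta\ra$, and
\begin{align*}
\Ann(d\Omega^{k-1})&=\la\,\zeta,\ \nu_1-k\pa_1\,\ra && (1\le k\le n),\\
\Ann\Omega^k&=\la\,\zeta,\ \nu_2-(2k+1)\nu_1+k(k+1)\pa_1\,\ra && (1\le k\le n-1).
\end{align*}
Moreover, $\Ann\Omega^0=\Ann(d\Omega^0)$ and $\Omega^n=d\Omega^{n-1}$.
\end{enumerate}
\end{mainthm}

\subsection{Comments}

Theorem~\ref{C} covers $T(V)$ for every finite dimensional irreducible $V$.
By Rudakov's theorem \cite{Ru74} (see also \cite{LLZ18}), these modules are irreducible unless $V$ is
an exterior power, in which case their non-trivial composition factors are modules of exact forms.
Thus all of the non-trivial irreducible subquotients are covered as well.

In cases (i) and (ii), Theorem~\ref{B} shows that $\fU/\Ann T(V)$ is $\cD\ot\End V$.
In particular, (i) presents the Weyl algebra as the quotient of $\fU$ by three quadratic relations.
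Apart from the second statement of Theorem~\ref{A}, we do not claim that our generating sets are minimal.

\section{The Shen--Larsson homomorphism} \label{SL}

Throughout the paper, $\Gamma$ denotes the image of $\phi$.

\subsection{Differentiators}

Let $H$ be the subspace of $\bC^k$ of vectors with coordinate sum zero.
The translation invariant polynomials in $R_k$ form the subring
$P_k=S(H\ot L)$, and $R_k=\bC[u^1]\ot P_k$.
In either ring, let $\fd_{rs}$ be the ideal generated by the coordinates of $u^{rs}$,
and let $\fm:=\sum\fd_{rs}$ be the ideal of the diagonal.

The map $G\mapsto[G]$ is equivariant for the adjoint actions of $W$.
The conormal bundle of the diagonal is $H\ot\Omega^1$, so as $W$-modules
\begin{equation} \label{layers}
\fm^jW^{\ot k}/\fm^{j+1}W^{\ot k}\ \cong\ T\bigl(S^j(H\ot L)\ot(L^*)^{\ot k}\bigr).
\end{equation}
We define the space of \textit{differentiators of degree $k$} by
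\[
K_k:=[\fm^{k+1}W^{\ot k}].
\]
Note that $\kappa_3,\kappa_4\in K_2$ and $\theta\in K_3$.

\begin{lemma} \label{diff}
\begin{enumerate}
\item[(i)] $K_k\subseteq\ker\phi$.
\item[(ii)] Permuting the tensor factors of $G$ does not change $[G]$ if $G\in\fm^2W^{\ot2}$.
It changes $[G]$ by an element of $K_2$ if $G\in\fm^4W^{\ot3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $\phi(X_1)\cdots\phi(X_k)$, moving the $\pa_i$ to the right.
Each factor contributes at most one derivative, either of its own coefficient or of a later one.
So $\phi[G]$ depends only on the derivatives of $G$ of order $\le k$ along the diagonal, which gives~(i).
Transposing two adjacent factors changes $[G]$ by the term in which they are replaced by their bracket.
The bracket is a first order operator followed by restriction to $u^r=u^{r+1}$,
so it lowers the order of vanishing on the diagonal by at most one. This gives~(ii).
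\end{proof}

\subsection{The annihilator of the exterior algebra}

Define elements of $\fU(\fgl_n)$ by
\[
\omega^{ab}_{ij}:=E_{ai}E_{bj}+E_{bi}E_{aj}-\delta_{ia}E_{bj}-\delta_{ib}E_{aj}.
\]
Collecting the terms with two derivatives in $\phi(X_1)\phi(X_2)$ gives
\begin{equation} \label{omega}
\phi[h(u^1)\,u^{12}_au^{12}_b]_{ij}=-h\,\omega^{ab}_{ij}\qquad(h\in\cO);
\end{equation}
compare \cite[proof of Theorem 3.1]{LLZ18}.
The $\omega^{ab}_{ij}$ span an $\mathrm{ad}(\fgl_n)$-invariant quotient of $S^2L\ot S^2L^*$.
Let $J$ be the ideal they generate. It is also the right ideal they generate.

\begin{lemma} \label{J}
$J=\bigcap_k\Ann\Lambda^k$, and\/ $\fU(\fgl_n)/J=\bigoplus_k\End\Lambda^k$.
\end{lemma}

\begin{proof}
On the exterior algebra $E_{ai}$ acts by $x_a\wedge\iota_i$, where $\iota_i$ is contraction with $\pa_i$.
It follows that $\omega^{ab}_{ij}$ acts by zero.
Conversely, $\omega^{aa}_{aa}=2(E_{aa}^2-E_{aa})$, and $\omega^{aa}_{ii}=2E_{ai}^2$ for $a\ne i$.
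Hence $\fU(\fgl_n)/J$ is finite dimensional, and the $E_{aa}$ act on its modules as commuting idempotents.
These modules are therefore completely reducible, with weights in $\{0,1\}^n$,
so they are sums of copies of the $\Lambda^k$.
\end{proof}

We will make repeated use of the identity
\begin{equation} \label{trick}
(hq)\,\phi(x_a\pa_i)-(hx_aq)\,\phi(\pa_i)=h\,qE_{ai}\qquad(h\in\cO),
\end{equation}
valid for any $q$ commuting with $\cD$. It shows that if $G\in W^{\ot k}$
and $\phi[h(u^1)G]=hq$ for all $h$, then
$\phi[h(u^1)(u^{k+1}_a-u^1_a)\,G\ot\pa_i]=hqE_{ai}$ for all $h$. Thus
\begin{equation} \label{values}
\phi(\xi)=-\omega^{11}_{11},\quad
\phi(\zeta)=-2x_1\omega^{11}_{11},\quad
\phi(\tau)=-\omega^{11}_{11}I,\quad
\phi(\mu_k)=-2E_{12}^k.
\end{equation}

\begin{lemma} \label{DJ}
\begin{enumerate}
\item[(i)] $\Gamma$ contains $\cD\ot J$. As an ideal of\/ $\Gamma$, it is generated by
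the elements $h\,\omega^{ab}_{ij}$ with $h\in\cO$.
\item[(ii)] If $V$ is a finite dimensional completely reducible $\fgl_n$-module
with no summand $\Lambda^k$, then $1\ot V$ generates $T(V)$ under $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{omega}, $\Gamma$ contains the $h\,\omega^{ab}_{ij}$.
By~\eqref{trick}, the right ideal of $\Gamma$ which they generate contains $\cO\ot J$.
Multiplying on the right by the $\phi(\pa_i)=\pa_i$ gives $\cD\ot J$.
In (ii) we have $JV=V$ by Lemma~\ref{J}, so $(\cD\ot J)(1\ot V)=T(V)$.
\end{proof}

\begin{lemma} \label{Morita}
Let $\fa$ be an ideal of\/ $\fU$ containing $\ker\phi$, and suppose that $\phi(\fa)$ meets $1+\cD\ot J$.
Let $P$ be the smallest ideal of\/ $\fU(\fgl_n)$ such that $\phi(\fa)\subseteq\cD\ot P$.
Then $\fa=\phi^{-1}(\cD\ot P)$ and $P+J=\fU(\fgl_n)$.
\end{lemma}

\begin{proof}
Put $\fb:=\phi(\fa)$, an ideal of $\Gamma$.
Since $\cD$ is simple with center $\bC$, we have $\cA\fb\cA=\cD\ot P$.
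Choose $e\in\cD\ot J$ with $1-e\in\fb$. Its existence gives $P+J=\fU(\fgl_n)$.
If $g\in\Gamma\cap(\cD\ot P)$, then $g\equiv ege$ modulo $\fb$.
But $e\cA$ and $\cA e$ lie in $\cD\ot J\subseteq\Gamma$,
so $ege\in(e\cA)\fb(\cA e)\subseteq\fb$.
\end{proof}

\section{The symbol ideal} \label{Symbols}

Filter $\cA$ by giving the $x_a$ degree $0$ and the $\pa_i$ and $E_{ai}$ degree $1$.
Then $\phi$ is filtered, and its associated graded map is an algebra homomorphism
\[
\sigma:S(W)\to\cO\ot S(\fp),\qquad \fp:=L^*\oplus\fgl_n=(\bC\oplus L)\ot L^*.
\]
In this section we find generators of $\ker\sigma$.

\subsection{Three points}

Let $\fc:=\fd_{12}^3+\fd_{13}^3+\fd_{23}^3\subseteq P_3$. Here $H$ is two-dimensional,
and the Cauchy formula gives $P_3=\bigoplus_\mu S^\mu H\ot S^\mu L$,
where $\mu$ has at most two rows.

\begin{lemma} \label{three}
\begin{enumerate}
\item[(i)] In degree $3$, $P_3/\fc\cong S^3L\oplus2\,S^{(2,1)}L$.
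\item[(ii)] $\fc$ contains the summands $\mu=(4)$ and $\mu=(3,1)$ of $P_3$,
and all summands of degree $\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\fgl_n$-highest weight vectors of type $\mu$ are the products $\Delta^{\mu_2}g$,
where $g$ is a binary form of degree $\mu_1-\mu_2$ in $u^{12}_1$ and $u^{13}_1$.
The three linear forms $\alpha=u^{12}_1,u^{13}_1,u^{23}_1$ are pairwise non-proportional,
and $\Delta$ lies in each of $\fd_{12}$, $\fd_{13}$, $\fd_{23}$.

In degree $3$, the ideal $\fc$ is generated under $\fgl_n$ by the three cubes $\alpha^3$,
which are linearly independent. As $\dim S^3H=4$ and $\dim S^{(2,1)}H=2$, we obtain~(i).
The multiples of the $\alpha^3$ span the binary quartics, and the $\alpha^2$ span the binary quadrics.
Since $\alpha^3$, $\Delta\alpha^2$, and $\Delta^2\alpha$ lie in $\fc$,
the summands $(4)$, $(3,1)$, $(5)$, $(4,1)$, and $(3,2)$ lie in $\fc$. This gives~(ii).
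\end{proof}

\subsection{Any number of points}

Let $\cE_k$ be the quotient of the polynomial ring in variables $\eps^r_a$,
$1\le r\le k$, $1\le a\le n$, by all of the products $\eps^r_a\eps^r_b$. As a vector space,
\[
\cE_k=\textstyle\bigoplus_{\Sigma\subseteq\{1,\ldots,k\}}L^{\ot\Sigma},
\]
where $L^{\ot\Sigma}$ is spanned by the monomials $\prod_{r\in\Sigma}\eps^r_{a_r}$.
Let $\eps:P_k\to\cE_k$ be the substitution $u^r_a\mapsto\eps^r_a$.

\begin{prop} \label{ideal}
The kernel of $\eps$ is the ideal
$\fn:=\sum\fd_{rs}^3+\sum\fd_{rs}^2\fd_{rt}^2$, the sums being over distinct indices $r,s,t$.
\end{prop}

The proof uses a standard fact about the symmetric group $S_m$ and its generators $s_i=(i,i+1)$.

\begin{lemma} \label{Coxeter}
Let $M$ be a representation of $S_m$. The kernel of the summation map $\bigoplus_iM^{s_i}\to M$
is spanned by the tuples with entry $T$ in place $i$, entry $-T$ in place $j$,
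and zeroes elsewhere, where $i\ne j$ and $T\in M^{s_i}\cap M^{s_j}$.
\end{lemma}

\begin{proof}
The Coxeter complex triangulates a sphere \cite[\S1.15]{Hu90},
so its augmented cochain complex is exact below the top degree. The last terms are
\[
\textstyle\bigoplus_{i<j}\bC[S_m/\la s_i,s_j\ra]\to\bigoplus_i\bC[S_m/\la s_i\ra]\to\bC[S_m],
\]
and the maps are signed inclusions of spaces of functions on $S_m$.
Tensor with $M$ and take invariants.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ideal}]
Clearly $\eps(\fn)=0$. Put $B:=P_k/\fn$, and let $Q\subseteq B$ be the image of $\sum\fd_{rs}^2$.

\smallskip\noindent\textit{Step 1: the kernel of $B\to\cE_k$ lies in $Q$.}
For a vector space $Y$, let $C(Y)$ be the quotient of $S(Y\ot L)$ by the ideal generated by $S^2Y\ot S^2L$.
The squares of the differences of the standard basis vectors of $\bC^k$ span $S^2H$, so $B/Q=C(H)$.
Also, $C(\bC^k)$ is a quotient of $\cE_k$.
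The map $C(H)\to C(\bC^k)$ is injective, because any projection of $\bC^k$ onto $H$ induces a left inverse.

\smallskip\noindent\textit{Step 2: a spanning set for $Q$.}
For distinct $r,s\in\Sigma$, let $M_{rs}\subseteq L^{\ot\Sigma}$ be the subspace
fixed by the transposition $(r,s)$. Define $\beta_{rs}:M_{rs}\to Q$ by
\[
(\eps^r_a\eps^s_b+\eps^r_b\eps^s_a)\prod_{t\in\Sigma\setminus\{r,s\}}\eps^t_{a_t}
\ \longmapsto\
-u^{rs}_au^{rs}_b\prod_{t\in\Sigma\setminus\{r,s\}}u^{tr}_{a_t}.
\]
As $\fd_{rs}^3$ vanishes in $B$, we have $\beta_{rs}=\beta_{sr}$.
One checks directly that $\eps\circ\beta_{rs}$ is the identity.
The algebra $B$ is generated by the coordinates of the $u^{tr}$ with $r$ fixed.
In $B$, the ideal $\fd_{rs}^2$ is annihilated by $\fd_{sr}$ and by each $\fd_{tr}^2$.
Hence the images of the $\beta_{rs}$, for all $\Sigma$, $r$, and $s$, span $Q$.
It now suffices to prove, for a fixed $\Sigma$ and $T_{rs}\in M_{rs}$, that
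\begin{equation} \label{glue}
\textstyle\sum_{r<s}T_{rs}=0\quad\Longrightarrow\quad\sum_{r<s}\beta_{rs}(T_{rs})=0.
\end{equation}

\smallskip\noindent\textit{Step 3: \eqref{glue} holds if only three indices $r,s,t$ are involved.}
Suppose first that $\Sigma=\{r,s,t\}$.
The space $M_{rs}+M_{st}$ is the sum of the non-alternating isotypic components of $L^{\ot3}$,
so it is isomorphic to $S^3L\oplus2\,S^{(2,1)}L$.
It lies in the image of the degree $3$ part of $P_3/\fc$.
By Lemma~\ref{three}(i), $\eps$ is injective on that part, and \eqref{glue} follows.

For larger $\Sigma$, we may assume that the three tensors are
products $T'\prod_l\eps^l_{a_l}$ with the same monomial in the remaining indices $l$.
The three elements $\beta(T')$ of $B$ are annihilated by $\fd_{rs}$, $\fd_{rt}$, and $\fd_{st}$.
So in all three cases $\beta(T'\prod_l\eps^l_{a_l})=\beta(T')\prod_lu^{lr}_{a_l}$,
and we are reduced to the previous case.

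\smallskip\noindent\textit{Step 4: if $r,s,r',s'$ are distinct,
then $\beta_{rs}=\beta_{r's'}$ on $M_{rs}\cap M_{r's'}$.}
The intersection is spanned by the tensors
$T=f(\eps^r)f(\eps^s)g(\eps^{r'})g(\eps^{s'})\prod_l\eps^l_{a_l}$, with $f,g\in L$.
Expanding $g(u^{r's'})=g(u^{r'r})-g(u^{s'r})$, we find that in $B$
\[
-\tfrac12f(u^{rs})^2g(u^{r'r})g(u^{s'r})=\tfrac14f(u^{rs})^2g(u^{r's'})^2.
\]
The left side shows that this element is annihilated by $\fd_{rr'}$.
Multiplying it by $\prod_lu^{lr}_{a_l}$ gives $\beta_{rs}(T)$.
By the symmetry of the right side, multiplying it by $\prod_lu^{lr'}_{a_l}$ gives $\beta_{r's'}(T)$.
The two are therefore equal.

\smallskip\noindent\textit{Step 5.}
For $r<s<t$ in $\Sigma$ we have $M_{rt}\subseteq M_{rs}+M_{st}$.
By Step~3, we may thus assume in~\eqref{glue} that only consecutive pairs of elements of $\Sigma$ occur.
Lemma~\ref{Coxeter} then reduces~\eqref{glue} to relations with two terms.
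These are covered by Step~3 if the two pairs meet, and by Step~4 if they do not.
\end{proof}

\begin{cor} \label{symbol}
The ideal $\ker\sigma$ is generated by the images of\/ $\fm^3W^{\ot2}$ in $S^2(W)$
and of\/ $\fm^4W^{\ot3}$ in $S^3(W)$.
\end{cor}

\begin{proof}
These images lie in $\ker\sigma$ by Lemma~\ref{diff}(i).
Let $\tilde\eps:R_k\to\cO\ot\cE_k$ be the substitution $u^r\mapsto x+\eps^r$.
On $R_k=\bC[u^1]\ot P_k$ it is $1\ot\eps$ followed by the automorphism $x\mapsto x+\eps^1$ of $\cO\ot\cE_k$.
Hence its kernel is $\fn R_k$.

Regard $S^k(W)$ as the space of symmetric tensors in $W^{\ot k}$.
There $\sigma$ is the composition of the $S_k$-equivariant map
$\tilde\eps\ot1:W^{\ot k}\to\cO\ot\fp^{\ot k}$ with the projection to $\cO\ot S^k(\fp)$.
The projection is injective on symmetric tensors, so every element of $\ker\sigma$ lies in $\fn W^{\ot k}$.
Up to permutations of the factors, $\fn W^{\ot k}$ is spanned by elements of
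$\fm^3W^{\ot2}\ot W^{\ot(k-2)}$ and $\fm^4W^{\ot3}\ot W^{\ot(k-3)}$. The result follows.
\end{proof}

\section{Generators of the kernel} \label{Kernel}

\subsection{Quadratic differentiators} \label{Quad}

Let $\cS_j$ be the space of symmetric tensors in $\fm^jW^{\ot2}$.
By Lemma~\ref{diff}(ii), $[\cS_j]=[\fm^jW^{\ot2}]$ for $j\ge2$. By~\eqref{layers},
\[
\cS_j/\cS_{j+1}\cong T(V_j),\qquad
V_j:=\begin{cases}S^jL\ot S^2L^*&(j\text{ even}),\\ S^jL\ot\Lambda^2L^*&(j\text{ odd}).\end{cases}
\]
We identify $V_j$ with the translation invariant elements of $\cS_j$ of polynomial degree $j$.
The only exterior power which could occur in $V_j$ is $\Lambda^{j-2}$.
By Pieri's rule it does not occur for $j\ge3$, while $V_2=\bC\oplus V_2'$,
where $V_2'$ contains no exterior power.

Put $v:=u^1_1-u^2_1$ and $w:=u^1_1+u^2_1$, and define $G_j\in V_j$ by
\[
G_j:=v^j\,\pa_1\ot\pa_1\quad(j\text{ even}),\qquad
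G_j:=v^j(\pa_1\ot\pa_2-\pa_2\ot\pa_1)\quad(j\text{ odd}).
\]
Thus $[G_2]=\xi$, $[wG_2]=\zeta$, $[G_3]=2\kappa_3$, and $[G_4]=\kappa_4$.
The element $G_j$ generates $V_j$ under $\fgl_n$. Indeed, up to scalars its $GL_n$-orbit
is dense among the tensors $f^j\ot X^2$ for $j$ even, and $f^j\ot(X\wedge Y)$ for $j$ odd,
where $f\in L$ and $X,Y\in L^*$. In particular, $\omega^{11}_{11}$ generates $J$.

\begin{lemma} \label{steps}
Let $e_m:=x_1^{m+1}\pa_1$. For even $j$,
\begin{enumerate}
\item[(i)] $\bigl((4j-6)e_2-3e_1^2\bigr)\cdot G_j=(j^2-9j+12)\,G_{j+2}$;
\item[(ii)] $e_1\cdot G_j=(j-2)\,wG_j$;
\item[(iii)] $(x_1^2\pa_2)\cdot G_j-(x_1\pa_2)\cdot(wG_j)=G_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (ii) and (iii) are direct calculations.
Since $e_{-1}G_j=0$ and $e_0G_j=(j-2)G_j$, the left side of (i) is annihilated by $e_{-1}$.
It is a form of degree $j+2$ in $u^1_1$ and $u^2_1$ times $\pa_1\ot\pa_1$, so it is a multiple of $G_{j+2}$.
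Setting $u^2_1=0$ shows that the coefficient is $(4j-6)(j-3)-3(j-2)(j-1)$.
\end{proof}

\begin{lemma} \label{K2}
$G_3$ and $G_4$ generate $\cS_3$ under $W$. Hence $\la K_2\ra=\la\kappa_3,\kappa_4\ra$.
\end{lemma}

\begin{proof}
The polynomial $j^2-9j+12$ has no integer roots, so by Lemma~\ref{steps}
the submodule $M$ generated by $G_3$ and $G_4$ contains all $G_j$ with $j\ge3$.
By Lemma~\ref{DJ}(ii), $\cS_j\subseteq M+\cS_{j+1}$ for all $j\ge3$.
Now $M$ is graded by polynomial degree, and $\cS_j$ vanishes in degrees below $j$. Therefore $M=\cS_3$.
\end{proof}

\subsection{Cubic differentiators}

\begin{lemma} \label{K3}
We have $[\fc\,\fm W^{\ot3}]\subseteq\la K_2\ra$ and $K_3\subseteq\la K_2,\theta\ra$.
\end{lemma}

\begin{proof}
By Lemma~\ref{diff}(ii), the $W$-map $\fm^4W^{\ot3}\to\fU/\la K_2\ra$ is invariant under $S_3$.
It vanishes on $\fd_{12}^3\fm W^{\ot3}$, hence on $\fc\,\fm W^{\ot3}$.
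By Lemma~\ref{three}(ii) and~\eqref{layers}, it factors through
$T\bigl(S^{(2,2)}H\ot S^{(2,2)}L\ot(L^*)^{\ot3}\bigr)$.
The group $S_3$ acts trivially on the line $S^{(2,2)}H=(\Lambda^2H)^{\ot2}$,
so the map factors further through $T(V)$, where $V:=S^{(2,2)}L\ot S^3L^*$.

The only exterior power which could occur in $V$ is $L$,
and it does not occur because $S^{(2,2)}L$ is not a summand of $L\ot S^3L$.
The element $\Delta^2\ot\pa_1^3$ generates $V$: up to scalars,
its orbit is dense among the tensors $(f\wedge g)^2\ot X^3$.
By Lemma~\ref{DJ}(ii) it generates $T(V)$, and its image is $\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}

By Lemma~\ref{diff}(i), $\la K_2,K_3\ra\subseteq\ker\phi$.
If $\Theta\in\ker\phi$ has degree $k$, then its symbol lies in $\ker\sigma$.
By Corollary~\ref{symbol}, there is an element of $\la K_2,K_3\ra$ of degree $k$ with the same symbol.
Subtracting it and using induction on $k$, we obtain $\ker\phi=\la K_2,K_3\ra$.
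By Lemmas~\ref{K2} and~\ref{K3}, this is $\la\kappa_3,\kappa_4,\theta\ra$.

The same argument shows that the elements of $\ker\phi$ of degree $\le2$ are those of $K_2$.
It remains to construct a module annihilated by $\kappa_3$ and $\kappa_4$ but not by $\theta$.

Let $M_0:=\bC[\eta_1,\ldots,\eta_n]$, with $E_{ai}$ acting by $-\eta_i\,\pa/\pa\eta_a-\delta_{ai}$.
Put $M_1:=S^2L\ot M_0$ and $M:=M_0\oplus M_1$.
Let the quadratic vector field $g\pa_i$ send $m\in M_0$ to $g\ot\eta_im\in M_1$ and annihilate $M_1$,
and let the fields of higher degree act by zero.
The $\eta_i$ transform under $\fgl_n$ as the $\pa_i$ do,
so this defines a representation $\rho$ on $M$ of the Lie algebra of vector fields vanishing at the origin.
The coinduced action of $W$ on $\cO\ot M$ is
\[
f\pa_i\ \longmapsto\ f\pa_i+\sum_{1\le|\alpha|\le2}\frac{\pa^\alpha f}{\alpha!}\,\rho(x^\alpha\pa_i).
\]

In a product of these operators, a factor contributes two derivatives only through
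the action of a quadratic field, and a term containing two such actions vanishes.
Hence $\kappa_4$, which requires four derivatives, acts by zero.
Put $b_i:=\rho(x_1^2\pa_i)$. Collecting the terms with three derivatives, we find that $\kappa_3$ acts by
\[
3\,(E_{11}b_2-b_2-b_1E_{12})=3\,\bigl(b_2(E_{11}+1)-b_1E_{12}\bigr).
\]
This vanishes on $M_1$. On $m\in M_0$, both $b_2(E_{11}+1)$ and $b_1E_{12}$
take the value $-x_1^2\ot\eta_1\eta_2\,\pa m/\pa\eta_1$. So $\kappa_3$ acts by zero.

The element $\theta$ requires four derivatives. Hence it acts by a map $M_0\to M_1$,
each term of which contains one quadratic field and at most two of the $E_{a1}$.
This map is a differential operator of order $\le2$ in $\eta$.
Let $p_a$ be the symbol of $\pa/\pa\eta_a$, so that $E_{a1}$ has symbol $-\eta_1p_a$.
Writing $u\wedge u':=u_1u'_2-u_2u'_1$, we have
$\Delta=u^1\wedge u^2+u^2\wedge u^3+u^3\wedge u^1$.
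The part of $\Delta^2$ of degree $(2,1,1)$ in $(u^1,u^2,u^3)$ is $2(u^1\wedge u^2)(u^3\wedge u^1)$.
At $u^1=x$ and $u^2=u^3=-p$ it equals $-2(x\wedge p)^2$.
The degrees $(1,2,1)$ and $(1,1,2)$ contribute the same amount, so the second order symbol of $\theta$ is
\[
-6\,\eta_1^3\,(x_1p_2-x_2p_1)^2\ne0. \qquad\Box
\]

\section{Differential forms} \label{Forms}

By Lemma~\ref{J}, $\cA/(\cD\ot J)$ is the algebra of all degree-preserving
polynomial differential operators on $\Omega$.
By Lemma~\ref{DJ}, it contains $\bar\Gamma:=\Gamma/(\cD\ot J)$,
the algebra generated by the Lie derivatives. We write $\bar\phi$ for the map $\fU\to\bar\Gamma$.

\subsection{Homotopies}

By a \textit{homotopy} we mean a polynomial differential operator $A$ on $\Omega$ of degree $-1$.
We put $\{A\}:=dA+Ad$. For any operator $A$, its restriction to $\Omega^j$ is denoted by $A_j$.
Cartan's formula reads $\bar\phi(X)=\{\iota_X\}$, and $\{A\}g=\{Ag\}$ and $g\{A\}=\{gA\}$ for $g\in\bar\Gamma$.
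Together with~\eqref{trick}, this gives
\begin{equation} \label{nu}
\bar\phi(\pa_1)=\{\iota_1\},\qquad\bar\phi(\nu_1)=\{\iota_1I\},\qquad\bar\phi(\nu_2)=\{\iota_1I^2\}.
\end{equation}
Note that $I$ acts on $\Omega^j$ by $j$.

\begin{lemma} \label{homotopy}
Let $\fb$ be an ideal of\/ $\bar\Gamma$, and let $\pi$ be a polynomial such that $\{\iota_1\pi(I)\}\in\fb$.
Then $\{A\}\in\fb$ for every homotopy $A$ such that $A_j=0$ whenever $\pi(j)=0$.
\end{lemma}

\begin{proof}
The space $\cG$ of homotopies $A$ with $\{A\}\in\fb$ is a $\bar\Gamma$-bimodule.
The map $X\mapsto\iota_X\pi(I)$ is $W$-equivariant and $W$ is simple,
so $\cG$ contains $h\,\iota_i\pi(I)$ for all $h\in\cO$ and all $i$.
By~\eqref{trick} and right multiplication by the $\pa_a$,
it contains $\cD\ot\iota_i\pi(I)\End\Lambda^j$ for all $i$ and $j$.
For $1\le j\le n$ the spaces $\iota_i\Lambda^j$ span $\Lambda^{j-1}$,
so the spaces $\iota_i\End\Lambda^j$ span $\Hom(\Lambda^j,\Lambda^{j-1})$.
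\end{proof}

\begin{lemma} \label{Koszul}
Let $g$ be a degree-preserving polynomial differential operator on $\Omega$ commuting with $d$, and let $1\le k\le n$.
\begin{enumerate}
\item[(i)] $g=c+\{A\}$ for some $c\in\bC$ and some homotopy $A$.
\item[(ii)] If $g_j=0$ for $j<k$, then $g=\{A\}$ with $A_j=0$ for $j\le k$.
\item[(iii)] If $g_j=0$ for $j\ge k$, then $g=\{A\}$ with $A_j=0$ for $j\ge k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\cD$ is free over $\bC[\pa_1,\ldots,\pa_n]$ on both sides,
and $d$ is the Koszul differential of $\pa_1,\ldots,\pa_n$.
Exactness of the Koszul complex gives two division properties.
First, a differential operator on $\Omega^j$ which annihilates the closed forms factors as $A\circ d$.
Second, for $j<n$, a differential operator with values in the closed $j$-forms factors as $d\circ A$.

In (i), $g(1)$ is a constant $c$, so $g_0-c=A_1d$.
Then $(g_1-c-dA_1)d=0$, so $g_1-c-dA_1=A_2d$, and we continue upward.
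In (ii), $g_kd=dg_{k-1}=0$, so the same induction may be started with $g_k=A_{k+1}d$.
In (iii), $dg_{k-1}=g_kd=0$, so $g_{k-1}=dA_{k-1}$.
Then $d(g_{k-2}-A_{k-1}d)=0$, and we continue downward.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}

The elements of $\Gamma$ commute with $d$ on $\Omega$.
Conversely, suppose that an element of $\cA$ acts on $\Omega$ by an operator $g$ commuting with $d$.
By Lemma~\ref{Koszul}(i), $g=c+\{A\}$.
By Lemma~\ref{homotopy} with $\fb=\bar\Gamma$ and $\pi=1$, we have $g\in\bar\Gamma$.
As $\Gamma$ contains the kernel $\cD\ot J$ of the action on $\Omega$, the element lies in $\Gamma$. $\Box$

\subsection{Proof of Theorem~\ref{C}(iii)}

Let $M$ be the $W$-submodule of $\cS_2$ generated by $wG_2$.
It contains $\pa_1\cdot(wG_2)=2G_2$. By Lemma~\ref{steps}(i) and (iii) it contains $G_4$ and $G_3$,
so it contains $\cS_3$. By Lemma~\ref{DJ}(ii), its image in $\cS_2/\cS_3=\cO\oplus T(V_2')$ contains $T(V_2')$.
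The image therefore also contains the $\cO$-component of $wG_2$.
This is a non-zero multiple of $x_1$, and so it generates $\cO$. Thus $M=\cS_2$.

It follows that $\la\zeta\ra$ contains $[\fm^2W^{\ot2}]$.
In particular it contains $\kappa_3$ and $\kappa_4$, and it contains $\theta$ because $\Delta^2\in\fd_{12}^2$.
So it contains $\ker\phi$. By~\eqref{omega} and Lemma~\ref{DJ}(i), its image under $\phi$ is $\cD\ot J$.
Hence $\la\zeta\ra=\Ann\Omega$, and it remains to find the other annihilators in $\bar\Gamma$.

Suppose that $g\in\bar\Gamma$ annihilates $d\Omega^{k-1}$, that is, $g_kd=dg_{k-1}=0$.
Then the parts of $g$ in degrees $<k$ and in degrees $\ge k$ each commute with $d$.
By Lemma~\ref{Koszul}(ii) and (iii), $g=\{A\}$ with $A_k=0$.
Conversely, every such $\{A\}$ annihilates $d\Omega^{k-1}$.
By Lemma~\ref{homotopy}, these operators form the ideal generated by $\{\iota_1(I-k)\}$.

Now suppose that $g_k=0$, where $1\le k\le n-1$.
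Then the parts of $g$ in degrees $<k$ and in degrees $\ge k+1$ each commute with $d$,
and so $g=\{A\}$ with $A_k=A_{k+1}=0$.
Again the converse is clear, and these operators form the ideal generated by $\{\iota_1(I-k)(I-k-1)\}$.

Both generators are translated into elements of $\fU$ by~\eqref{nu}.
Finally, $g_1d=dg_0$ vanishes if and only if $g_0$ does, so $\Omega^0$ and $d\Omega^0$ have the same annihilator.
The equality $\Omega^n=d\Omega^{n-1}$ is the Poincar\'e lemma. $\Box$

\section{The remaining modules} \label{Other}

In both of the remaining cases we apply Lemma~\ref{Morita} to the ideal $\fa$ generated by the listed elements.
By~\eqref{pullback}, it suffices to verify the hypotheses of that lemma
and to show that the ideal $P$ defined there is $\Ann V$.

\subsection{Proof of Theorem~\ref{C}(i)}

A direct calculation gives
\[
\phi\bigl(\nu_1-(1+(n-1)\lambda)\pa_1\bigr)
=\bigl(I-E_{11}-(n-1)\lambda\bigr)\pa_1-\textstyle\sum_{a\ne1}E_{a1}\pa_a.
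\]
Together with~\eqref{values}, this shows that the three generators annihilate $\cF_\lambda$.
It also shows that $P$ contains $E_{21}$, hence $\fsl_n$, and then $I-n\lambda$.
So $P$ is the annihilator of the fiber of $\cF_\lambda$.
Since $\phi(\xi)\in J$ and $\lambda(\lambda-1)\ne0$, the ideal $\phi(\fa)$ meets $1+\cD\ot J$.
We must still prove that $\fa$ contains $\kappa_4$ and $\theta$.

The adjoint action annihilates constants.
Applying Lemma~\ref{steps}(i) to $\xi+2\lambda(\lambda-1)$ thus gives $\kappa_4\in\fa$, and so $K_2\subseteq\fa$.
Applying $\fgl_n$ to the same element gives $[V_2']\subseteq\fa$.
By Lemma~\ref{DJ}(ii), $[h(u^1)G]\in\fa$ for all $G\in V_2'$ and $h\in\cO$.
The space $V_2'$ contains
\[
u^{12}_1u^{12}_2\,\pa_1\ot\pa_1,\qquad(u^{12}_2)^2\,\pa_1\ot\pa_1,\qquad
(u^{12}_1)^2\,\pa_1\ot\pa_1-(u^{12}_2)^2\,\pa_2\ot\pa_2.
\]
Expand $\Delta^2$, and write the factors involving $u^{13}$ as sums of products $h(u^1)g(u^3)$.
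We find that modulo $\fa$,
\[
\theta\ \equiv\ [(u^{12}_1)^2(u^{13}_2)^2]_{111}\ \equiv\ [(u^{12}_2)^2(u^{13}_2)^2]_{221}.
\]
The last polynomial involves only second coordinates, so it lies in the summand $\mu=(4)$ of $P_3$.
By Lemma~\ref{three}(ii) it lies in $\fc\,\fm$, and Lemma~\ref{K3} gives $\theta\in\fa$. $\Box$

\subsection{Infinitesimal characters}

\begin{lemma} \label{IC}
\begin{enumerate}
\item[(i)] $\phi$ maps the center of\/ $\fU(\fs)$ into the center of\/ $\fU(\fgl_n)$.
Hence for $V$ finite dimensional and irreducible, it acts on $T(V)$ by a character $\chi_V$.
\item[(ii)] Such a module $V$ is determined by $\chi_V$ and the scalar by which $I$ acts.
\item[(iii)] $\chi_V$ is the infinitesimal character of the trivial module
if and only if $V$ is one of the $\Lambda^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z$ is central, then $\phi(Z)$ commutes with the $\pa_i$, so it has constant coefficients.
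It commutes with $\sum_ax_a\pa_a+I$, so it lies in $\fU(\fgl_n)$.
It commutes with the $\phi(x_a\pa_i)$, so it is central there.

Identify $\fs$ with $\fgl_{n+1}$ modulo scalars, acting in homogeneous coordinates $x_0,\ldots,x_n$.
Then $x_0\pa_i$ becomes $\pa_i$, and $x_0\pa_0$ becomes $-\sum_ax_a\pa_a$.
If $V$ has highest weight $\gamma$, its highest weight vector is a highest weight vector in $T(V)$,
of weight $(-|\gamma|,\gamma_1,\ldots,\gamma_n)$.
By Harish-Chandra's theorem, giving $\chi_V$ is equivalent to giving the multiset
\[
\{-|\gamma|,\ \gamma_1-1,\ \ldots,\ \gamma_n-n\}.
\]
The successive differences of the last $n$ entries are positive integers.
So $\gamma$ is recovered once the entry $-|\gamma|$ is known, which proves~(ii).
The trivial character corresponds to $\{0,-1,\ldots,-n\}$.
Removing the entry $-k$ leaves the weight $\gamma=(1^k,0^{n-k})$, which proves~(iii).
\end{proof}

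\subsection{Proof of Theorem~\ref{C}(ii)}

By Theorem~\ref{A}, $\fa$ contains $\ker\phi$.
The element $E_{12}^{N+1}$ annihilates $V$, so~\eqref{values} and Lemma~\ref{IC}(i)
show that all of the generators annihilate $T(V)$. Thus $P\subseteq\Ann V$.

By Lemma~\ref{IC}(iii), there is a central element $Z$ of $\fU(\fs)$
which acts by $0$ on the trivial module and satisfies $\chi_V(Z)=1$.
By the same lemma $\phi(Z)$ annihilates every $\Lambda^k$, so it lies in $J$.
As $1-Z\in\fa$, Lemma~\ref{Morita} applies.

By~\eqref{values}, $P$ contains $\omega^{11}_{11}(I-|\gamma|)$, and hence $J(I-|\gamma|)$.
Since $P+J=\fU(\fgl_n)$, it contains $I-|\gamma|$.
It also contains $E_{12}^{N+1}$, and hence the $(N+1)$st powers of all conjugates of $E_{12}$.
These conjugates span $\fsl_n$, so $\fU(\fgl_n)/P$ is finite dimensional.
As $I$ acts by a scalar, Weyl's theorem shows that this algebra is semisimple.

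Let $V'$ be any one of its irreducible modules. Then $I$ acts on $V'$ by $|\gamma|$,
and $\chi_{V'}=\chi_V$ because $P$ contains the elements $\phi(Z_j)-\chi_V(Z_j)$.
By Lemma~\ref{IC}(ii), $V'\cong V$. Therefore $P=\Ann V$. $\Box$

\end{document}
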